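\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pr}{\mathrm P}
\newcommand{\ex}{\mathrm E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{\bf Remark}
\numberwithin{equation}{section}

\title{\bf The birth time and the birth size of the $(k_1,k_2)$-core\\ in the random digraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be the number of arcs at which the random digraph process on $[n]$ first has a nonempty $(k_1,k_2)$-core, where $\max\{k_1,k_2\}\ge2$. Pittel and Poole showed that $\tau/n$ tends to a constant $c^*$. We prove that $\tau$ is asymptotically normal, with explicit corrections of order $n^{1/3}$ to the mean and $n^{2/3}$ to the variance. The error in the distribution function is $n^{-1/2}(\log n)^{O(1)}$, which is optimal up to the logarithmic factor. The size of the newborn core fluctuates on the scale $n^{2/3}$ and has Chernoff's limit law. Beyond the critical window, the numbers of vertices and arcs of the core are jointly asymptotically normal. The results on the birth also hold for the $k$-core of the random graph process, where they answer a question of Janson and Luczak.
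\end{abstract}

\section{Main results and some background}

Fix integers $k_1\ge k_2\ge0$ with $k_1\ge2$. The ordering costs nothing, since we may reverse all arcs. The $(k_1,k_2)$-core of a digraph is its largest subdigraph, possibly empty, with all in-degrees at least $k_1$ and all out-degrees at least $k_2$. Insert the $n(n-1)$ possible arcs on $[n]$ in a uniformly random order, and let $D(n,m)$ consist of the first $m$. Write $v(m)$ and $e(m)$ for the numbers of vertices and arcs of its core, and put
\[
\tau=\min\{m:\ v(m)>0\}.
\]
Let $p_k(z)=\pr(\mathrm{Poi}(z)\ge k)$ and
\begin{equation}\label{cstar}
c^*=\min_{z_1,z_2>0}\max\left\{\frac{z_1}{p_{k_1}(z_1)p_{k_2-1}(z_2)},\ \frac{z_2}{p_{k_1-1}(z_1)p_{k_2}(z_2)}\right\}.
\end{equation}
Pittel and Poole \cite{PP} proved that $\tau/n\to c^*$ in probability. For fixed $c>c^*$ they also determined $v(\lfloor cn\rfloor)$ up to an error $O_p(n^{1/2}\log n)$. We find the limit laws of both quantities, and describe the core at its birth.

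For $h>k_1$ and $i=1,2$, let $Z_i$ be $\mathrm{Poi}(z_i)$ conditioned to be at least $k_i$, where $z_i=z_i(h)$ is chosen so that $\ex Z_i=h$. Put $s_i=\var Z_i$, $\phi_i=k_i\pr(Z_i=k_i)$, and
\begin{gather*}
\beta(h)=p_{k_1}(z_1)p_{k_2}(z_2),\qquad \Psi(h)=\frac{z_1z_2}{h\beta(h)},\qquad \rho=\Psi'/\Psi,\\
\Theta_{a,b}(h)=\frac1{\beta}\left(b^2-\frac{a^2}h+\sum_{i=1}^2\frac{(a-b\phi_i)^2}{s_i}\right)-\frac{a^2}{\Psi}-b^2,\qquad \vartheta=\Theta_{1,1}.
\end{gather*}
By Lemma \ref{analytic}, $\Psi$ has a unique critical point $h^*$, we have $\Psi(h^*)=c^*$, and the following constants are positive:
\[
\beta^*=\beta(h^*),\quad \sigma^2=\vartheta(h^*),\quad \omega=-\vartheta'(h^*),\quad \kappa=\tfrac12\rho'(h^*),\quad \gamma=(\omega^2/\kappa)^{1/3}.
\]
For a two-sided standard Brownian motion $B$ and $y\ge0$, set
\[
M=\max_x\,(B(x)-x^2),\qquad A(y)=\max\{x:\ B(x)-x^2\ge M-y\}.
\]
The maximizer $A(0)$ is almost surely unique, and its law is \emph{Chernoff's distribution} \cite{Ch,Gr}. Let $\cN$ be a standard normal variable independent of $B$, with distribution function $\Phi$. We write $\tO(x)$ for a quantity bounded in absolute value by $x(\log n)^C$, with $C$ a constant.

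\begin{Theorem}\label{time}
Let
\[
\bar m_n=c^*\bigl(n-\gamma\,\ex[M]\,n^{1/3}\bigr),\qquad
\sigma_n^2=(c^*)^2\Bigl(\sigma^2n-\gamma^2\bigl(\ex|A(0)|-\var M\bigr)n^{2/3}\Bigr).
\]
Then
\[
\sup_{x\in\mathbb R}\left|\pr(\tau\le x)-\Phi\Bigl(\frac{x-\bar m_n}{\sigma_n}\Bigr)\right|=\tO(n^{-1/2}).
\]
\end{Theorem}

\begin{Theorem}\label{size}
{\bf (i)} Jointly for any finite set of $y\ge0$,
\[
\left(\frac{\tau-c^*n}{c^*\sigma\sqrt n},\ \frac{v\bigl(\tau+\lfloor c^*\gamma\, y\,n^{1/3}\rfloor\bigr)-\beta^*n}{n^{2/3}}\right)
\Longrightarrow\left(\cN,\ \frac{\beta'(h^*)\gamma^2}{\omega}\,A(y)\right).
\]
In particular, $n^{-2/3}(v(\tau)-\beta^*n)$ has a scaled Chernoff limit and is asymptotically independent of $\tau$.

{\bf (ii)} With probability tending to $1$, uniformly for $\tau\le m\le\tau+n^{2/3}$,
\[
v(m)=\beta^*n+\beta'(h^*)\sqrt{\frac{n(m-\tau)}{c^*\kappa}}+\tO(n^{2/3}).
\]
\end{Theorem}

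\begin{Theorem}\label{clt}
Suppose that $m/n\to c<\infty$ and $(m-c^*n)/\sqrt n\to\infty$. Define $\bar h_n,\bar h\ge h^*$ by $\Psi(\bar h_n)=m/n$ and $\Psi(\bar h)=c$. Then
\[
\frac{\rho(\bar h_n)}{\sqrt n}\Bigl(v(m)-n\beta(\bar h_n),\ e(m)-n\bar h_n\beta(\bar h_n)\Bigr)
\Longrightarrow(\xi_1+\xi_2)\,(\beta',\ \beta+\bar h\beta')+\rho\beta\,\xi_2\,(1,\bar h).
\]
The functions on the right are evaluated at $\bar h$, and $(\xi_1,\xi_2)$ is centered Gaussian with $\var(a\xi_1+b\xi_2)=\Theta_{a,b}(\bar h)$. For $c>c^*$ the limit is nonsingular.
\end{Theorem}

Inside the window, at $m=c^*n+x\sqrt n$, a core therefore exists with probability tending to $\Phi(x/(c^*\sigma))$. By Theorem \ref{size}(ii) its size then fluctuates on the scale $n^{3/4}$.

\begin{Remark}
As $\tau$ is an integer, it has an atom of mass at least a constant times $n^{-1/2}$. No continuous approximation can therefore improve the exponent in Theorem \ref{time}. We have not been able to remove the logarithmic factor. The two corrections change $\pr(\tau\le x)$ by amounts of order $n^{-1/6}$ and $n^{-1/3}$, and neither vanishes. Indeed $\ex M>0$, and $\var M<\ex|A(0)|$ by the Gaussian Poincar\'e inequality, which is strict because $M$ is not Gaussian.
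\end{Remark}

\begin{Remark}
It is known that $\ex M\approx0.7907$ \cite{DS}. For $(k_1,k_2)=(2,1)$ we get $c^*\sigma\approx2.53$ and $\bar m_n\approx3.3509\,n-5.47\,n^{1/3}$. At $n=1000$ this gives $\bar m_n\approx3296$, whereas $c^*n\approx3351$. The simulations in \cite{PP} found a core in half of the trials at $m=3300$.
\end{Remark}

\subsection{Connections to earlier work}

For digraphs, the closest results we know are those of \cite{PP}, Pittel's theorem \cite{Pi} on the strong connectivity of the supercritical core, and the normal law of Pittel and Poole \cite{PP2} for the giant strong component.

More is known for graphs. Pittel, Spencer and Wormald \cite{PSW} found the threshold for the $k$-core, $k\ge3$. Janson and Luczak \cite{JL} proved a normal law for the birth time, without a rate, and the undirected versions of Theorem \ref{clt} and of the $n^{3/4}$ law. Coja-Oghlan, Cooley, Kang and Skubch \cite{CCKS} obtained a local limit theorem above the threshold. Janson and Luczak showed that the first nonempty $k$-core has fluctuations $o_p(n^{3/4})$, and asked whether they are of order $n^{1/2}$ \cite[Remark 1.6]{JL}. Section \ref{undirected} shows that the order is $n^{2/3}$.

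Dembo and Montanari \cite{DM} found the $n^{-1/6}$ correction for the $2$-core of a random hypergraph, with error $O(n^{-\eta})$ for every $\eta<5/26$. They predicted a next term of order $n^{-1/3}$ and left its form open \cite[Remark 2.4]{DM}. Theorems \ref{time} and \ref{graph} identify that term for digraphs and graphs. We do not treat their hypergraph model.

The proof borrows several ideas. The two conserved quantities of Section 3 are the integrals of the differential equations in \cite{PP}, adjusted for a varying $m$. Peeling one edge at a time is as in \cite{JL}, and deleting a random edge from a core was studied by Sato \cite{Sa}. Brownian motion with parabolic drift was brought to core problems in \cite{DM}; its role near the maximum of a mean path is classical \cite{DS}. The smoothing in Section 5.1 is in the spirit of Bolthausen \cite{Bo}.

\subsection{Outline of the proof}

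In Section 2 we run the digraph process backwards and peel after each deletion, so that one trajectory visits the cores of all the $D(n,m)$. In Section 3 we show that two functions of the state are nearly martingales. We also show that their accumulated variance is an explicit function of the state, whatever the order of the deletions. In Section 4 we express $\tau$ through the minimum of a parabola-like function minus one of these martingales, and embed the martingale in a Brownian motion. The theorems are derived in Section 5, and Section 6 treats graphs.

Throughout, $\ell=\log n$. An event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-C})$ for every $C$.

\section{Deletion algorithm}

Let $Z$ be $\mathrm{Poi}(z)$ conditioned to be at least $k\ge0$. Denote its mean by $h$ and its variance by $s$, and put $\phi=k\pr(Z=k)$, $g=h-k$ and $D=z\,d/dz$. Direct differentiation gives
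\begin{equation}\label{poi}
\begin{gathered}
D\log p_k=\phi,\qquad h=z+\phi=zp_{k-1}/p_k,\qquad Dh=s,\qquad D\phi=-\phi g,\\
s=z-\phi g=h(1-\phi)+(k-1)\phi,\qquad Ds=z+\phi g^2-\phi s.
\end{gathered}
\end{equation}
So $z\mapsto h$ is a smooth increasing bijection from $(0,\infty)$ onto $(k,\infty)$.

\subsection{The backward process}

Let $m_0=\lfloor n\ell^2\rfloor$ and $G_0=D(n,m_0)$. At time $t$ we hold a number $m=m_t$ and a spanning subdigraph $G_t$ of $D(n,m_t)$. A vertex is \emph{heavy} if in $G_t$ it has in-degree at least $k_1$ and out-degree at least $k_2$, and \emph{light} otherwise. Let $V$ be the number of heavy vertices, let $H_1$ and $H_2$ be their total in-degree and out-degree, and let $R$ be the number of arcs of $G_t$. The \emph{state} is $(V,H_1,H_2,R,m)$. There are three types of step.
\begin{itemize}
\item[(0)] If $R=H_1=H_2$, call $t$ a \emph{core time}. Pass from $D(n,m)$ to $D(n,m-1)$ by deleting a uniformly random arc. If that arc lies in $G_t$, delete it there too.
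\item[(1)] Otherwise, if $H_1\ge H_2$, then $R>H_2$. Take the first light vertex with an outgoing arc, and delete from $G_t$ a uniformly random such arc.
\item[(2)] Otherwise $R>H_1$, and we do the same with incoming arcs.
\end{itemize}
By induction, $G_t$ contains the core of $D(n,m_t)$. Each $m\le m_0$ has exactly one core time, and at that time $v(m)=V$ and $e(m)=R$. There are at most $2m_0$ steps.

Let $\cF_t$ record the arcs deleted so far, in order, together with the light vertices of $G_0,\dots,G_t$ and their degrees.

\begin{Lemma}\label{unif}
Given $\cF_t$, the digraph $G_t$ is uniform among the digraphs that have $R$ arcs, avoid $G_0\setminus G_t$, and have the recorded set of light vertices with the recorded degrees.
\end{Lemma}

\begin{proof}
Replace $G_t$ by another such digraph and restore the deleted arcs. At each earlier time the light vertices, their degrees and the state are unchanged. Each recorded step thus has the same probability as before, namely $1/m$ or the reciprocal of a light degree. Since $G_0$ is uniform, the claim follows.
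\end{proof}

The probability that $D(n,\lfloor2c^*n\rfloor)$ has a set of $j\le3\eps n$ vertices spanning at least $2j$ arcs is at most
\begin{equation}\label{small}
\sum_{3\le j\le3\eps n}\binom nj\binom{j^2}{2j}\Bigl(\frac{3c^*}n\Bigr)^{2j}\le\sum_{3\le j\le3\eps n}\Bigl(\frac{Cj}n\Bigr)^j=O(n^{-3}),
\end{equation}
provided $\eps>0$ is small. Fix such an $\eps<\beta^*/2$. Since $\beta$ is increasing and $\beta(k_1+)=0$, there is $h_-\in(k_1,h^*)$ with $\beta(h_-)=2\eps$.

Let $\cE$ be the event that all in- and out-degrees of $G_0$ lie in $[k_1,\ell^3]$. It holds q.s. Let $t_\dagger$ be the first time at which one of the following fails:
\[
V\ge\eps n,\qquad H_1/V>h_-,\qquad |H_1-H_2|\le\sqrt n,\qquad \pr(\cE^c\mid\cF_t)\le n^{-10}.
\]
By Doob's maximal inequality, q.s.\ the last condition never fails. From now on all times are at most $t_\dagger$.

To a state we attach the truncated Poisson variables $Z_1,Z_2$ with thresholds $k_i$ and means $h_i=H_i/V$, and their parameters $z_i,s_i,\phi_i,g_i$. For $t<t_\dagger$ these are all $O(\ell^2)$, while $z_i$ and $s_i$ are bounded away from $0$. Also $\eps n\le R\le m\le n\ell^2$.

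\subsection{One-step transitions}

A \emph{$1$-hit} is the following random change of $(V,H_1,H_2)$:
\[
\begin{array}{ll}
(0,-1,0)&\text{with probability }z_1V/R,\\
(-1,-k_1,-Z_2)&\text{with probability }\phi_1V/R,\\
(0,0,0)&\text{with probability }1-H_1/R.
\end{array}
\]
A \emph{$2$-hit} is defined by exchanging the indices. The \emph{ideal law} of a step is as follows. A step of type $i\in\{1,2\}$ makes an $i$-hit and lowers $R$ by one. A step of type $0$ lowers $m$ by one; with probability $R/m$ it also lowers $R$ by one and makes a $1$-hit and an independent $2$-hit.

\begin{Lemma}\label{step}
For $t<t_\dagger$, the law of the change of state given $\cF_t$ is within total variation distance $\tO(1/n)$ of the ideal law.
\end{Lemma}

We use the following theorem of McKay \cite{Mc1}, with digraphs viewed as bipartite graphs. Let $X\subset[n]^2$ be a set of forbidden arcs, and let $\mathbf d=(d_u^+,d_u^-)_{u\le n}$ satisfy $\sum d_u^+=\sum d_u^-=R$. Suppose that the entries of $\mathbf d$ and the degrees of $X$ are at most $\Delta$, where $\Delta^4=o(R)$. Then the number of subsets of $[n]^2\setminus X$ with degree sequence $\mathbf d$ is
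\begin{equation}\label{mckay}
\frac{R!\ e^{-\Lambda(\mathbf d)+O(\Delta^4/R)}}{\prod_ud_u^+!\,d_u^-!},\qquad
\Lambda(\mathbf d)=\frac{\sum_u(d_u^+)_2\sum_u(d_u^-)_2}{2R^2}+\sum_{(u,w)\in X}\frac{d_u^+d_w^-}R.
\end{equation}

\begin{proof}[Proof of Lemma \ref{step}]
Let $X$ consist of all loops and the arcs of $G_0\setminus G_t$. Its degrees are at most $\ell^3+1$. Let $Q$ be the conditional law of the degree sequence $\mathbf d$ of $G_t$. Call $\mathbf d$ \emph{tame} if its entries are at most $\ell^3$. Then $Q(\text{tame})\ge1-n^{-10}$.

{\bf (1)} Fix a tame $\mathbf d$ and $(u,w)\notin X$. Apply \eqref{mckay} twice, once as it stands and once with $d_u^+,d_w^-$ lowered by one and $(u,w)$ forbidden. By Lemma \ref{unif},
\[
\pr\bigl((u,w)\in G_t\mid\cF_t,\mathbf d\bigr)=\bigl(1+\tO(1/n)\bigr)\,d_u^+d_w^-/R.
\]
Hence, up to total variation $\tO(1/n)$, the head of a random arc out of a given vertex is $w$ with probability $d_w^-/R$. The same holds for tails, and the two ends of a uniformly random arc are independent with these laws.

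Let $N_{jj'}$ count the heavy vertices with in-degree $j$ and out-degree $j'$, and put $\bar N_{jj'}=V\pr(Z_1=j)\pr(Z_2=j')$. If we replace $N$ by $\bar N$ in the laws just found, we obtain the hits defined above. There are $\tO(1)$ pairs $j,j'\le\ell^3$. So it suffices to prove, for each of them, that
\begin{equation}\label{N}
\ex_Q(N_{jj'}-\bar N_{jj'})=\tO(1),\qquad \ex_Q(N_{jj'}-\bar N_{jj'})^2=\tO(n).
\end{equation}
The second bound controls the products that occur in a step of type $0$.

{\bf (2)} Let $P_0$ be the law under which the light degrees are as recorded, and the heavy in- and out-degrees are independent copies of $Z_1$ and $Z_2$ conditioned to have sums $H_1$ and $H_2$. Thus $P_0(\mathbf d)\propto1/\prod d_u^+!\,d_u^-!$.

Let $S_L$ be a sum of $L$ independent copies of $Z=Z_i$. We claim that
\begin{equation}\label{llt}
\pr(S_L=j)=\frac{1+\tO(1/n)}{\sqrt{2\pi Vs_i}}\qquad\text{if }L\in\{V-1,V\}\text{ and }j-Lh_i=\tO(1).
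\end{equation}
The characteristic function $\chi$ of $Z-h_i$ satisfies
\[
|\chi(\theta)|^2\le1-2(1-\cos\theta)\sum_q\pr(Z=q)\pr(Z=q+1),
\]
and the term at the mode shows that the sum is at least $\ell^{-C}$. So in the inversion integral only $\theta=\tO(n^{-1/2})$ matters. There the integrand is $e^{-Vs_i\theta^2/2}(1+\text{an odd polynomial in }\theta+\tO(1/n))$. The odd part integrates to zero, which proves \eqref{llt}.

By \eqref{llt}, a given heavy degree equals $j\le\ell^3$ with $P_0$-probability $(1+\tO(1/n))\pr(Z_i=j)$. Hence $\ex_{P_0}N_{jj'}=\bar N_{jj'}+\tO(1)$. Also, the conditioning that defines $P_0$ has probability at least $n^{-2}$, so $\mathbf d$ is q.s.\ tame under $P_0$.

{\bf (3)} On tame sequences $0\le\Lambda\le\ell^{C_1}$ for some $C_1$. Changing one entry changes $\Lambda$ by $\tO(1/n)$ and $N_{jj'}$ by at most one. Apply McDiarmid's inequality to the independent degrees, each conditioned to be at most $\ell^3$, and then divide by the probability of the two sums. This gives a number $\Lambda_0\in[0,\ell^{C_1}]$ such that
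\[
\Lambda=\Lambda_0+\tO(n^{-1/2}),\qquad N_{jj'}=\bar N_{jj'}+\tO(\sqrt n)\quad\text{for all }j,j'\le\ell^3,
\]
for all tame $\mathbf d$ outside a set of $P_0$-measure $\exp(-\ell^{C_1}-\ell^2)$.

By \eqref{mckay}, on tame sequences $Q/P_0$ is proportional to $\exp(\Lambda_0-\Lambda+\tO(1/n))$. So the exceptional set is also negligible under $Q$, and $Q/P_0=1+\tO(n^{-1/2})$ on the remaining tame sequences. Passing from $P_0$ to $Q$ therefore changes the mean of $N_{jj'}-\bar N_{jj'}$ by $\tO(\sqrt n\cdot n^{-1/2})$. Both parts of \eqref{N} follow.
\end{proof}

On $\cE$ no step changes a coordinate of the state by more than $3\ell^3$. Call a function of the state \emph{regular} if it has the form $F=n\bar F(\text{state}/n)$, where $\bar F$ and its first two derivatives are $\tO(1)$ within such a step of the states allowed before $t_\dagger$. Write $\delta F$ for the increment of $F$, redefined as $0$ for larger steps and after $t_\dagger$. Write $\partial F$ for the linear part of the increment, and $\ex^0,\var^0$ for moments under the ideal law. By Lemma \ref{step} and Taylor's formula, for $t<t_\dagger$,
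\begin{equation}\label{mom}
\ex[\delta F\mid\cF_t]=\ex^0\partial F+\tO(1/n),\qquad \var[\delta F\mid\cF_t]=\var^0\partial F+\tO(1/n).
\end{equation}
There are $\tO(n)$ steps, so these errors add up to $\tO(1)$. By Azuma's inequality, q.s., for all $t'\le t$,
\begin{equation}\label{azuma}
F_t-F_{t'}=\sum_{t'\le q<t}(\ex^0\partial F)_q+\tO\bigl(\sqrt{t-t'}+1\bigr).
\end{equation}

\section{Deterministic identities}

\subsection{Conserved quantities and their variance}

Fix reals $a,b$. Put $\alpha_i=(a-b\phi_i)/s_i$, $\Gamma=b^2+\alpha_1^2s_1+\alpha_2^2s_2$, and
\begin{align*}
Y^{a,b}&=n\left(a\log\frac{n^2z_1z_2}{Rm}+b\log\frac{V}{np_{k_1}(z_1)p_{k_2}(z_2)}\right),\\
U^{a,b}&=n^2\left(\frac\Gamma V-\frac{a^2}R-\frac{a^2}m-\frac{b^2}n\right).
\end{align*}
By \eqref{poi}, both functions are regular.

Let $K_1$ equal $-\alpha_1$ with probability $z_1/h_1$, and $\alpha_1g_1-b-\alpha_2(Z_2-h_2)$ with probability $\phi_1/h_1$. Define $K_2$ symmetrically. With $D_i=z_i\,\partial/\partial z_i$, the identities \eqref{poi} give
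\begin{equation}\label{K}
h_i\,\ex K_i=-a,\qquad h_i\,\ex K_i^2=\phi_i\Gamma-D_i\Gamma.
\end{equation}
For $i=1$, the first left-hand side is $-\alpha_1s_1-b\phi_1$. Both sides of the second identity equal $\alpha_1^2z_1+\phi_1(\alpha_1g_1-b)^2+\phi_1\alpha_2^2s_2$, because
\[
D_1\Gamma=2b\alpha_1\phi_1g_1-\alpha_1^2(z_1+\phi_1g_1^2-\phi_1s_1).
\]

\begin{Lemma}\label{cons}
For each type of step, $\ex^0\partial Y^{a,b}=0$ and $\var^0\partial Y^{a,b}=\ex^0\partial U^{a,b}$.
\end{Lemma}

\begin{proof}
We have $\partial\log z_i=\partial h_i/s_i$ and $\partial h_i=(\delta H_i-h_i\delta V)/V$. Hence
\[
\frac{\partial Y^{a,b}}n=\frac{\sum_i\alpha_i(\delta H_i-h_i\delta V)+b\,\delta V}V-a\frac{\delta R}R-a\frac{\delta m}m.
\]
The contribution $J_i$ of an $i$-hit to the first term is $K_i/V$ with probability $H_i/R$, and $0$ otherwise. By \eqref{K}, $\ex J_i=-a/R$ and $\ex J_i^2=(\phi_i\Gamma-D_i\Gamma)/(VR)$.

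The mean linear effects of an $i$-hit are
\begin{equation}\label{hit}
\ex^0\partial h_i=-s_i/R,\qquad \ex^0\partial h_{3-i}=0,\qquad \ex^0\partial\log V=-\phi_i/R.
\end{equation}
Its mean linear effect on $\Gamma/V$ is therefore exactly $\ex J_i^2$.

For a step of type $i\ne0$, we have $\partial Y^{a,b}/n=J_i+a/R$. This has mean $0$ and variance $\ex J_i^2-a^2/R^2=\ex^0\partial U^{a,b}/n^2$. For type $0$, we have $\partial Y^{a,b}/n=I(J_1+J_2+a/R)+a/m$, with $I$ an independent indicator of mean $R/m$. The mean is again $0$, and the variance is
\[
\frac Rm\Bigl(\ex J_1^2+\ex J_2^2-\frac{a^2}{R^2}\Bigr)-\frac{a^2}{m^2}=\frac{\ex^0\partial U^{a,b}}{n^2}.\qedhere
\]
\end{proof}

\subsection{The critical point}

In this subsection $h_1=h_2=h$.

\begin{Lemma}\label{analytic}
{\bf (i)} The function $\rho$ has a unique zero $h^*$ in $(k_1,\infty)$. Moreover $\rho'(h^*)>0$, $\Psi(h^*)=\min\Psi=c^*$, and $h\rho(h)\to1$ as $h\to\infty$.

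{\bf (ii)} On $[h^*,\infty)$ we have $\vartheta'<0$, and $\Theta_{a,b}>0$ whenever $(a,b)\ne(0,0)$. Also $\Theta_{a,b}(\infty)=0$.
\end{Lemma}

\begin{proof}
{\bf (i)} By \eqref{poi},
\[
\rho=\sum_i\frac{1-\phi_i}{s_i}-\frac1h,\qquad h\rho=1-\sum_i\frac{(k_i-1)\phi_i}{s_i}.
\]
The terms of the last sum are nonnegative and tend to $0$ as $h\to\infty$. At a zero of $\rho$ each is at most $1$, which by \eqref{poi} means $\phi_i\le1$. For $k_i\ge2$ we then have
\[
\phi_i\,D_i(s_i/\phi_i)=s_i(1-\phi_i+g_i)+\phi_ig_i(1+g_i)>0.
\]
So $\rho'>0$ at every zero, and there is at most one zero. There is one, because $\Psi\ge z_1/p_{k_1}(z_1)$ tends to infinity at both ends of $(k_1,\infty)$.

The ratio of the two fractions in \eqref{cstar} is $h_1/h_2$, and both equal $\Psi(h)$ when $h_1=h_2=h$. The first is nonincreasing in $z_2$ and the second is nonincreasing in $z_1$. Their maximum is thus at least $\Psi(\max\{h_1,h_2\})$, and $c^*=\min\Psi$.

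{\bf (ii)} As $h\to\infty$, we have $\beta\to1$, $\phi_i\to0$ and $s_i,\Psi\to\infty$, so $\Theta_{a,b}\to0$. Using \eqref{K} and $(\log h\beta)'=\sum_i1/s_i-\rho$, we find
\begin{equation}\label{dtheta}
-\Theta_{a,b}'=\frac h\beta\sum_i\frac{\var K_i}{s_i}+a^2\rho\Bigl(\frac1{h\beta}-\frac1\Psi\Bigr).
\end{equation}
The last term is nonnegative for $h\ge h^*$, since $h\beta/\Psi=\prod_ip_{k_i-1}(z_i)p_{k_i}(z_i)\le1$. If $\var K_1=0$, then $\alpha_1(1+g_1)=b$. By \eqref{poi} this is equivalent to $(a-b)(1+g_1)=b(k_1-1)$. That is impossible for $a=b=1$, and it holds for at most one $h$ when $(a,b)\ne(0,0)$.
\end{proof}

By part (i), for $h_--o(1)\le h=O(\ell^2)$,
\begin{equation}\label{convex}
\log\frac{\Psi(h)}{c^*}\ge\ell^{-C}(h-h^*)^2,\qquad\text{and}\qquad \rho(h)\ge\ell^{-C}(h-h^*)\ \text{ if }h\ge h^*.
\end{equation}

\section{The random trajectory}

From now on $h_t$ denotes $H_1/V$ at time $t$, and $Y=Y^{1,1}$. The estimates in this section and the next hold simultaneously for all the times concerned, with probability $1-O(n^{-3})$.

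\subsection{The birth time as a minimum}

\begin{Lemma}\label{apriori}
We have $H_1-H_2=\tO(1)$, $V_t=n\beta(h_t)+\tO(\sqrt n)$, $Y_0^{a,b}=o(1)$ and $h_{t_\dagger}\le h_-$. For $t'\le t$,
\begin{gather}
Y^{a,b}_t-Y^{a,b}_{t'}=\tO\bigl(\sqrt{t-t'}+1\bigr),\label{Yinc}\\
\ell^{-C}(t-t')-\ell^C\le n(h_{t'}-h_t)\le\ell^C(t-t').\label{hinc}
\end{gather}
\end{Lemma}

\begin{proof}
On $\cE$ the initial state has $V=n$ and $H_1=H_2=R=m_0$. There $\phi_i$ and $1-p_{k_i}(z_i)$ are $O(e^{-\ell^2/2})$, so $Y_0^{a,b}=o(1)$. The bound \eqref{Yinc} follows from Lemma \ref{cons} and \eqref{azuma}.

While $H_1>H_2$ all steps have type $1$, and
\[
\ex^0\delta(H_1-H_2)=-\frac VR\left(s_1+\phi_1\frac{H_1-H_2}V\right)\le-\ell^{-C}.
\]
Apply \eqref{azuma} from the start of a run of such steps. It shows that $H_1-H_2\le\tO(1)$ throughout the run. The other sign is symmetric.

By \eqref{hit}, the regular function $n(H_1+H_2)/V$ has ideal drift at most $-\ell^{-C}$ in each type of step. Now \eqref{azuma} gives the lower bound in \eqref{hinc}. The upper bound holds because steps have size $\tO(1)$.

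The estimate for $V_t$ follows from $Y^{0,1}_t=\tO(\sqrt n)$. Since $\beta(h_-)=2\eps$, the only condition that can fail at $t_\dagger$ is $h_t>h_-$.
\end{proof}

So $h_t$ decreases, up to errors $\tO(1/n)$, and $t-t'=\tO(1+n|h_t-h_{t'}|)$. Let $t^*$ be the first time with $h_t\le h^*$, and define
\[
f_t=n\log\frac{\Psi(h_t)}{c^*}-Y_t,\qquad \mu_t=n\log\frac{m_t}{c^*n},\qquad \lambda_t=n\log\frac R{H_1}\ge0.
\]

\begin{Lemma}\label{reflect}
{\bf (i)} We have $f_t=\mu_t+\lambda_t+\tO(1)$, and $f_t=\mu_t$ at core times. Moreover
\[
\mu_t=\min_{t'\le t}f_{t'}+\tO(1).
\]

{\bf (ii)} There is $C_0\ge1$ such that $f_t\ge f_{t^*}+\ell n^{1/3}$ whenever $|h_t-h^*|\ge n^{-1/3}\ell^{C_0}$.

{\bf (iii)} We have $\tau=m_{t_\dagger}+1$, and
\[
n\log\frac\tau{c^*n}=\min_tf_t+\tO(1)=-Y_{t^*}+\tO(n^{1/3}).
\]

{\bf (iv)} Call $t$ \emph{early} if $h_t\ge h^*-n^{-1/3}\ell^{C_0+2}$. Every core time is early, and $\lambda_t=\tO(n^{1/3})$ at early times.
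\end{Lemma}

\begin{proof}
{\bf (i)} If $H_1=H_2$, the definitions give $f_t=\mu_t+\lambda_t$ exactly. In general $H_1-H_2=\tO(1)$, which causes an error $\tO(1)$. Since $\mu$ is nonincreasing, $f_{t'}\ge\mu_t-\tO(1)$ for all $t'\le t$. If $t'$ is the last core time up to $t$, then $m_{t'}\le m_t+1$, so $f_{t'}=\mu_{t'}\le\mu_t+O(1)$.

{\bf (ii)} Put $r=n|h_t-h^*|$. By \eqref{convex}, \eqref{Yinc} and \eqref{hinc},
\begin{equation}\label{fr}
f_t-f_{t^*}\ge\ell^{-C}r^2/n-\ell^C(\sqrt r+1).
\end{equation}
This exceeds $\ell n^{1/3}$ for $r\ge n^{2/3}\ell^{C_0}$, if $C_0$ is large.

{\bf (iii)} By (i), $\mu_{t_\dagger}\le f_{t^*}+\tO(1)=\tO(\sqrt n)$, so $m_{t_\dagger}\le2c^*n$. The core of $D(n,m_{t_\dagger})$ has at most $V_{t_\dagger}\le3\eps n$ vertices. A nonempty core on $j$ vertices has at least $2j$ arcs, so by \eqref{small} this core is empty. At core times before $t_\dagger$ the core has $V\ge\eps n$ vertices. Hence $\tau=m_{t_\dagger}+1$. The two formulas now follow from (i) and \eqref{fr}.

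{\bf (iv)} A time that is not early comes after $t^*$. If it were a core time, (i) would give $f_t\le f_{t^*}+\tO(1)$, contradicting (ii).

Now let $t$ be early. By (i), $\lambda_t=f_t-f_{t'}+\tO(1)$ for some $t'\le t$. Put $r=n|h_{t'}-h_t|$. Since $h_{t'}\ge h_t-\tO(1/n)$ and $t$ is early, \eqref{convex} gives
\[
n\log\frac{\Psi(h_{t'})}{\Psi(h_t)}\ge\ell^{-C}r^2/n-\tO(n^{1/3}).
\]
Therefore $\lambda_t\le\tO(\sqrt r+n^{1/3})-\ell^{-C}r^2/n\le\tO(n^{1/3})$.
\end{proof}

\subsection{The Brownian clock}

Fix $(a,b)$. Apply Skorokhod's embedding \cite[Appendix I]{HH}, one step at a time, to the martingale with increments $\delta Y^{a,b}-\ex[\delta Y^{a,b}\mid\cF_t]$. On an extended probability space we obtain a standard Brownian motion $W$, times $0=T_0\le T_1\le\cdots$ and a filtration $\cH_t\supset\cF_t$, with the following properties.
\begin{itemize}
\item The martingale equals $W(T_t)$.
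\item $\cH_t$ determines $T_t$ and the path of $W$ up to $T_t$. The process $W(T_t+\cdot)-W(T_t)$ is a Brownian motion independent of $\cH_t$.
\item Given $\cH_t$, the increment $T_{t+1}-T_t$ has mean $\var[\delta Y^{a,b}\mid\cF_t]$. It is at most the time that this Brownian motion needs to leave an interval of length $\tO(1)$.
\end{itemize}
We shall also use the standard fact that, q.s.,
\begin{equation}\label{modulus}
|W(u)-W(u')|\le\ell\bigl(\sqrt{|u-u'|}+1\bigr)\qquad(0\le u,u'\le n^2).
\end{equation}

\begin{Lemma}\label{clock}
We have $Y^{a,b}_t=W(T_t)+\tO(1)$ and $T_{t+1}-T_t=\tO(1)$. The clock error $\eta_t=T_t-n\Theta_{a,b}(h_t)$ satisfies $\eta_0=o(1)$ and, for early $t'\le t$,
\[
\eta_t-\eta_{t'}=\tO\bigl(\sqrt{t-t'}+n^{1/3}\bigr).
\]
In particular $\eta_t=\tO(\sqrt n)$ at early times.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{mom} and Lemma \ref{cons}. The second holds because the exit times have exponential tails on the scale $\tO(1)$. The estimates at the start of the proof of Lemma \ref{apriori} give $n\Theta_{a,b}(h_0)=o(1)$.

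Apply Azuma's inequality to the truncated increments of $T$, and \eqref{azuma} to $U^{a,b}$. By \eqref{mom} and Lemma \ref{cons}, the two compensators agree up to $\tO(1)$. So
\[
T_t-T_{t'}=U^{a,b}_t-U^{a,b}_{t'}+\tO\bigl(\sqrt{t-t'}+1\bigr).
\]
Up to factors $1+\tO(1/n)$,
\[
V=n\beta(h_t)e^{Y^{0,1}_t/n},\qquad R=h_tVe^{\lambda_t/n},\qquad m=n\Psi(h_t)e^{-(Y_t+\lambda_t)/n}.
\]
Substitute these in the definition of $U^{a,b}$. At early times, Lemma \ref{reflect}(iv) gives
\[
U_t^{a,b}=n\Theta_{a,b}(h_t)-\frac{\Gamma-a^2/h_t}{\beta}\,Y^{0,1}_t-\frac{a^2}{\Psi}\,Y_t+\tO(n^{1/3}).
\]
The two coefficients are functions of $h_t$ whose values and derivatives are $\tO(1)$. By \eqref{Yinc} and \eqref{hinc}, each of the two products changes between $t'$ and $t$ by $\tO(\sqrt{t-t'}+1+(t-t')/\sqrt n)$. This is $\tO(\sqrt{t-t'}+1)$, since $t=\tO(n)$.
\end{proof}

\section{The limit laws}

\subsection{The birth time}

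\begin{proof}[Proof of Theorem \ref{time}]
Take $a=b=1$ in Lemma \ref{clock}. Put $r_j=2^jn^{2/3}\ell^{C_0+1}$ for $0\le j\le J$, where $J$ is the largest index with $r_J\le n\sigma^2/2$. Let
\[
x_t=n(\vartheta(h_t)-\sigma^2)=T_t-\eta_t-n\sigma^2.
\]
Let $t_j$ be the first time with $x_t\ge-r_j$, and let $t_+$ be the first time with $x_t\ge r_0$. These are early times, and $t_J\le\dots\le t_0\le t_+$. Define
\[
\nu_j=n\sigma^2+\eta_{t_j}\quad(j\le J),\qquad \nu_{J+1}=n\sigma^2.
\]
By Lemma \ref{analytic}(ii), $-\vartheta'$ is bounded below on the compact set $\{h\ge h^*:\vartheta(h)\ge\sigma^2/3\}$. So \eqref{hinc} gives $t_j-t_{j+1}=\tO(r_j)$, and trivially $t_J=\tO(r_J)$. By Lemma \ref{clock},
\begin{equation}\label{nu}
\nu_j-\nu_{j+1}=\tO(\sqrt{r_j}),\qquad \nu_j-T_{t_j}=r_j+\tO(1)\qquad(0\le j\le J).
\end{equation}

{\bf Step 1: the window.} By Lemma \ref{reflect}(ii), $f$ attains its minimum in $[t_0,t_+]$. This interval has length $\tO(n^{2/3})$. On it,
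\[
h_t-h^*=-\frac{x_t}{n\omega}+\tO(n^{-2/3}),\qquad x_t=T_t-\nu_0+\tO(n^{1/3}),\qquad x_t=\tO(n^{2/3}).
\]
Since $n\log(\Psi(h_t)/c^*)=n\kappa(h_t-h^*)^2+\tO(1)$ there, we obtain
\begin{equation}\label{window}
-f_t=W(T_t)-\frac{(T_t-\nu_0)^2}{\gamma^3n}+\tO(1)\qquad(t_0\le t\le t_+).
\end{equation}
Define
\[
S(\nu)=\max_{|u-\nu|\le r_0/2}\left(W(u)-\frac{(u-\nu)^2}{\gamma^3n}\right).
\]
The points $T_t-\nu_0$ run from $-(1+o(1))r_0$ to $(1+o(1))r_0$ with gaps $\tO(1)$. By \eqref{modulus}, the maximum of \eqref{window} is therefore $S(\nu_0)+\tO(1)$. Lemma \ref{reflect}(iii) also shows that $\tau=c^*n+\tO(\sqrt n)$. Expanding the logarithm in that lemma, we get
\begin{equation}\label{tauS}
\tau=c^*n-c^*S(\nu_0)+\tO(1).
\end{equation}

{\bf Step 2: removing the clock error.} We show that, uniformly in $x$ and $0\le j\le J$,
\begin{equation}\label{swap}
\pr(S(\nu_j)\le x)-\pr(S(\nu_{j+1})\le x)=\tO(n^{-1/2}).
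\end{equation}
Condition on $\cH_{t_j}$, which determines $\nu_j$ and $\nu_{j+1}$, and assume \eqref{nu} for this $j$. For either value $\nu$, the variable $S(\nu)$ is then distributed as
\[
W(T_{t_j})+\sqrt w\,\cN+\Xi,\qquad w=\nu-r_0/2-T_{t_j}.
\]
Here $\Xi$ is independent of $\cN$ and has the unconditional law of $S(r_0/2)$. Q.s.\ $|\Xi|\le2\ell\sqrt{r_0}$.

The two values of $w$ lie in $[r_j/3,2r_j]$ and differ by $\tO(\sqrt{r_j})$. Moreover
\[
\Bigl|\frac{d}{dw}\Phi(u/\sqrt w)\Bigr|\le w^{-1}e^{-u^2/(4w)}.
\]
So the two conditional probabilities differ by at most
\[
\tO(r_j^{-1/2})\,\mathbf 1\bigl\{|x-W(T_{t_j})|\le3\ell\sqrt{r_j}\bigr\}+O(n^{-3}).
\]
We have $T_{t_j}=n\sigma^2+O(r_j)$, so $W(T_{t_j})=W(n\sigma^2)+\tO(\sqrt{r_j})$ by \eqref{modulus}. As $W(n\sigma^2)$ has density $O(n^{-1/2})$, the indicator has mean $\tO(\sqrt{r_j/n})$. This proves \eqref{swap}.

There are $O(\ell)$ values of $j$. Hence the distribution functions of $S(\nu_0)$ and $S(n\sigma^2)$ differ by $\tO(n^{-1/2})$.

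{\bf Step 3: the law of $S(n\sigma^2)$.} This variable is distributed as $\sqrt{w_0}\,\cN+\Xi$, where $w_0=n\sigma^2-r_0/2$. We have $\ex|\Xi-\ex\Xi|^3=O(r_0^{3/2})=\tO(n)$. Taylor's formula gives, with $u=(x-\ex\Xi)/\sqrt{w_0}$,
\begin{equation}\label{taylor}
\ex\,\Phi\Bigl(\frac{x-\Xi}{\sqrt{w_0}}\Bigr)=\Phi(u)+\frac{\var\Xi}{2w_0}\Phi''(u)+\tO(n^{-1/2})
=\Phi\Bigl(\frac{x-\ex\Xi}{\sqrt{w_0+\var\Xi}}\Bigr)+\tO(n^{-1/2}).
\end{equation}

Put $L=r_0/(2\gamma^2n^{2/3})$. Let $M_L$ and $A_L$ be the maximum and the maximizer of $B(x)-x^2$ on $[-L,L]$. By Brownian scaling, $\Xi$ is distributed as $\gamma n^{1/3}(M_L-B(-L))$.

On $[-L,L]$ we have $\operatorname{Cov}(B(x),B(-L))=x^-:=\max\{-x,0\}$. If we add $\theta x^-$ to $B(x)$, the derivative of $M_L$ at $\theta=0$ is $A_L^-$. The Cameron--Martin formula and symmetry therefore give
\[
\operatorname{Cov}(M_L,B(-L))=\ex A_L^-=\tfrac12\ex|A_L|.
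\]
Also $\pr(|A(0)|>L)=O(e^{-cL^3})$ for some $c>0$, and $M$ and $A(0)$ have all moments. Thus
\[
\ex\Xi=\gamma n^{1/3}\ex M+o(1),\qquad
w_0+\var\Xi=n\sigma^2+\gamma^2n^{2/3}\bigl(\var M-\ex|A(0)|\bigr)+o(1).
\]
Combine this with \eqref{tauS}, Step 2 and \eqref{taylor}. The error $\tO(1)$ in \eqref{tauS} costs $\tO(n^{-1/2})$, because the normal density involved is $O(n^{-1/2})$.
\end{proof}

\subsection{The newborn core}

\begin{proof}[Proof of Theorem \ref{size}]
{\bf (i)} Extend $W$ independently to negative times, and put
\[
B(x)=\frac{W(n\sigma^2-\gamma^2n^{2/3}x)-W(n\sigma^2)}{\gamma n^{1/3}},\qquad \hat x_t=\frac{n\sigma^2-T_t}{\gamma^2n^{2/3}}.
\]
For each $n$, $B$ is a two-sided standard Brownian motion. Write $P(x)=B(x)-x^2$. On $[t_0,t_+]$, the point $\hat x_t$ decreases from $(2+o(1))L$ to $-(2+o(1))L$ in steps $o(1)$. Since $\nu_0=n\sigma^2+\tO(\sqrt n)$, formula \eqref{window} and Lemma \ref{apriori} give, uniformly on this interval,
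\[
-f_t=W(n\sigma^2)+\gamma n^{1/3}\bigl(P(\hat x_t)+o(1)\bigr),\qquad
\frac{V_t-\beta^*n}{n^{2/3}}=\frac{\beta'(h^*)\gamma^2}{\omega}\,\hat x_t+o(1).
\]

Let $t$ be the core time of $\tau+\lfloor c^*\gamma yn^{1/3}\rfloor$. By Lemma \ref{reflect},
\[
f_t=\min f+\gamma n^{1/3}(y+o(1)),\qquad f_{t'}\ge f_t-\tO(1)\quad\text{for }t'\le t,
\]
and $t\in[t_0,t_+]$. Hence $P(\hat x_t)=M-y+o_p(1)$ and $\sup_{x\ge\hat x_t}P(x)\le M-y+o_p(1)$.

We claim that $\hat x_t-A(y)\to0$ in probability. For $y=0$ this follows from the uniqueness of the maximizer. For $y>0$ it suffices that, almost surely, for every $\theta>0$,
\[
\sup_{x\ge A(y)+\theta}P(x)<M-y<\sup_{x\ge A(y)-\theta}P(x).
\]
The first inequality follows from the definition of $A(y)$. If the second fails, there are rationals $q'<q$ with $\sup_{x\le q'}P-\sup_{x\ge q}P=y$. This difference is $B(q')-B(q)$ plus an independent variable, so it has no atoms. The claim follows.

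Finally, \eqref{tauS} and \eqref{modulus} give $(\tau-c^*n)/c^*=-W(n\sigma^2-r_0)+o_p(\sqrt n)$. The variable $W(n\sigma^2-r_0)$ is independent of $B$ restricted to $(-\infty,2L]$, and $L\to\infty$. This proves (i).

{\bf (ii)} Let $t$ be the core time of $m$, and put $r=n|h_t-h^*|$. We have
\[
n\log(\Psi(h_t)/c^*)=\mu_t+Y_t=O(n^{2/3}),
\]
so $r=O(n^{5/6})$. By Lemma \ref{reflect}(iii) and \eqref{Yinc}, also $\mu_t+Y_t=n\log(m/\tau)+\tO(n^{1/3}+\sqrt r)$. With $\bar r=\sqrt{n(m-\tau)/(c^*\kappa)}$, this gives
\[
r^2-\bar r^2=O(r^3/n)+\tO(n^{4/3}+n\sqrt r).
\]
Treating the cases $r\ge n^{2/3}$ and $r<n^{2/3}$ separately, we get $r=\bar r+\tO(n^{2/3})$. Since $t$ is early, $n(h_t-h^*)=\bar r+\tO(n^{2/3})$. It remains to substitute this in $V_t=n\beta(h_t)+\tO(\sqrt n)$.
\end{proof}

\subsection{Supercritical case}

\begin{proof}[Proof of Theorem \ref{clt}]
By Theorem \ref{time}, $m\ge\tau$ with probability tending to $1$. The core time $t$ of $m$ is then early, and the following identities are exact:
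\begin{equation}\label{exact}
\log\Psi(h_t)=\log\frac mn+\frac{Y_t}n,\qquad v(m)=n\beta(h_t)e^{Y_t^{0,1}/n},\qquad e(m)=h_tv(m).
\end{equation}
Since $Y_t=\tO(\sqrt n)$ and $t$ is early, $h_t\to\bar h$ in probability. For every $(a,b)$, Lemma \ref{clock} now gives $T_t/n\to\Theta_{a,b}(\bar h)$, and hence
\[
Y_t^{a,b}=W\bigl(n\Theta_{a,b}(\bar h)\bigr)+o_p(\sqrt n).
\]
As $Y^{a,b}=aY^{1,0}+bY^{0,1}$, the Cram\'er--Wold device shows that $n^{-1/2}(Y_t^{1,0},Y_t^{0,1})\Rightarrow(\xi_1,\xi_2)$.

In particular $Y_t/n=o_p(m/n-c^*)$. Also $\bar h_n-h^*\gg n^{-1/4}$, so the root of the first equation in \eqref{exact} that lies below $h^*$ is excluded at an early time. Therefore $h_t-h^*=(1+o_p(1))(\bar h_n-h^*)$. By the mean value theorem,
\[
\rho(\bar h_n)(h_t-\bar h_n)=(1+o_p(1))\,Y_t/n.
\]
Substituting this in the other two equations of \eqref{exact} gives the stated limit. For $c>c^*$ it is nonsingular, because $\rho(\bar h)>0$, the form $\Theta_{a,b}(\bar h)$ is positive definite, and the vectors $(\beta',\beta+\bar h\beta')$ and $(1,\bar h)$ are linearly independent.
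\end{proof}

\section{The $k$-core of the random graph}\label{undirected}

Fix $k\ge3$. Let $\tau$ and $v(m)$ now refer to the $k$-core in the random graph process $\{G(n,m)\}$. For $h>k$, let $z,s,\phi,g$ be as in \eqref{poi}, and redefine
\[
\beta=p_k(z),\qquad \Psi=\frac{z^2}{2h\beta}=\frac z{2p_{k-1}(z)},\qquad
\Theta_{a,b}=\frac1\beta\Bigl(b^2-\frac{2a^2}h+\frac{(2a-b\phi)^2}s\Bigr)-\frac{a^2}\Psi-b^2.
\]
Put $c^*=\min\Psi$, and derive $\rho,\vartheta,h^*,\beta^*,\sigma,\omega,\kappa,\gamma$ from these functions as before.

\begin{Theorem}\label{graph}
With these definitions, Theorems \ref{time} and \ref{size} hold for the $k$-core of the random graph process.
\end{Theorem}

\begin{proof}
Sections 4 and 5 use the model only through the transition estimates, Lemmas \ref{cons} and \ref{analytic}, and \eqref{small}. We check these in turn.

{\bf Transitions.} The state is $(V,H,R,m)$, where $H$ is the total degree of the vertices of degree at least $k$, and $h_t=H/V$. Core times are those with $H=2R$. At any other time we delete a random edge at the first non-isolated light vertex. There is no difference $H_1-H_2$ to control.

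A hit changes $(V,H)$ by $(0,-1)$ with probability $zV/(2R)$, by $(-1,-k)$ with probability $\phi V/(2R)$, and otherwise by nothing. In the ideal law, a peeling step makes one hit. A step of type $0$ that removes an edge of $G_t$ makes two independent hits.

In place of \eqref{mckay} we use McKay's formula for graphs \cite{Mc2}. Under the same hypotheses, the number of graphs with $R$ edges and degrees $(d_u)$ that avoid $X$ is
\[
\frac{(2R)!}{R!\,2^R\prod_ud_u!}\exp\Bigl(-\zeta-\zeta^2-\sum_{uw\in X}\frac{d_ud_w}{2R}+O(\Delta^4/R)\Bigr),\qquad \zeta=\frac{\sum_u(d_u)_2}{4R}.
\]
The exponent obeys the bounds used for $\Lambda$. So the proof of Lemma \ref{step} applies, with one family of degrees instead of two.

{\bf Conserved quantities.} Put $\alpha=(2a-b\phi)/s$, $\Gamma=b^2+\alpha^2s$ and
\[
Y^{a,b}=n\Bigl(a\log\frac{n^2z^2}{4Rm}+b\log\frac V{np_k(z)}\Bigr).
\]
Keep the formula for $U^{a,b}$. Let $K$ equal $-\alpha$ with probability $z/h$, and $\alpha g-b$ with probability $\phi/h$. Then $h\ex K=-2a$ and $h\ex K^2=\phi\Gamma-D\Gamma$.

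A hit contributes to $\partial Y^{a,b}/n$ a term $J$ with $\ex J=-a/R$ and $\ex J^2=(\phi\Gamma-D\Gamma)/(2VR)$. On average it changes $h$ by $-s/(2R)$, $\log V$ by $-\phi/(2R)$, and hence $\Gamma/V$ by $\ex J^2$. These are the facts used in Lemmas \ref{cons} and \ref{apriori}. In Section 4 we take $\lambda_t=n\log(2R/H)$, so that $R=\frac12h_tVe^{\lambda_t/n}$.

{\bf Critical point.} Now $h\rho=(h-(k-1)\phi)/s$. The numerator has a positive derivative and is negative near $h=k$, and $h\rho\to1$ at infinity. This gives Lemma \ref{analytic}(i). Formula \eqref{dtheta} becomes
\[
-\Theta'_{a,b}=\frac{h\var K}{\beta s}+a^2\rho\Bigl(\frac2{h\beta}-\frac1\Psi\Bigr),\qquad\text{where}\quad\frac{h\beta}{2\Psi}=p_{k-1}(z)^2<1.
\]
So $\vartheta'<0$ for $h>h^*$. For $a=b=1$, $\var K$ vanishes only at $h=2k-2$. If $h^*=2k-2$, then $\phi=2$ and $z=2k-4$ there. Since
\[
\phi=\frac{z^k}{(k-1)!\,\bigl(e^z-\sum_{j<k}z^j/j!\bigr)},
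\]
this would make $e^{2k-4}$ rational. Hence $\vartheta'(h^*)<0$ as well. As $\vartheta(\infty)=0$, we get $\sigma^2>0$.

{\bf Small cores.} A $k$-core on $j$ vertices has at least $3j/2$ edges, and $j\ge4$. The sum replacing \eqref{small} is $\sum_{4\le j\le3\eps n}(Cj/n)^{j/2}=O(n^{-2})$. This exceptional probability is small enough for both theorems.
\end{proof}

For $k=3$ and $k=4$ these formulas give $(c^*\sigma)^2\approx0.763$ and $0.885$, in agreement with the values computed in \cite{JL} from a different expression.

\end{document}
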